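# Sum and Tensor Are the Only Modular Combinations of Algebraic Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the ways of combining two algebraic theories that can be carried out on presentations, one operation at a time. We prove that the sum and the tensor product are the only bifunctors on algebraic theories that have the trivial theory as a unit and preserve connected colimits in each variable. The same holds for graded algebraic theories if the bifunctor commutes with change of effects. We also determine all such bifunctors over a fixed join-semilattice of grades: each makes certain pairs of operations commute and does nothing else.

## 1 Introduction

Many of the monads used in Moggi's semantics of computational effects [19] can be presented by operations and equations [20]. One benefit of such presentations is modularity: the theory of a language with several effects can be assembled from the theories of the individual effects.

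Hyland, Plotkin and Power [10] proposed to combine effects by bifunctors on the category of theories, and they developed two of them. The *sum* imposes no equations between the two sets of operations. The *tensor product*, due to Freyd [8], makes them commute. These two constructions account for the monad transformers for exceptions, input/output and state.

*Graded algebraic theories*, introduced in full generality by Kura [18], assign a grade to each operation and present the graded monads that model effect systems [16]. Kura extended both constructions to this setting. His tensor product turns an $\mathbf M_1$-graded and an $\mathbf M_2$-graded theory into an $\mathbf M_1\times\mathbf M_2$-graded one.

This paper asks whether there is any other construction of this kind. One could try to relate an operation $f$ of the first theory to an operation $g$ of the second by some law other than commutation. One could also add auxiliary operations that mediate between $f$ and $g$. We show that nothing new can be obtained in either way, if the result is to depend only on the two theories and not on their presentations.

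We require only that the trivial theory is a unit and that connected colimits are preserved in each variable. We do not assume that the combination is associative or symmetric, or that it is generated by the two given theories. The last point is the main difficulty, since amalgamated sums of theories have no usable normal forms in general.

The main idea is to treat an interpretation of the unknown auxiliary operations as a *witness* that $f$ and $g$ are compatible. We first show that witnesses are unique when one of the operations is unary. A combinatorial argument on words then leaves two possibilities for a pair of unary operations. Finally, matrix powers reduce all arities to the unary case.

Our contributions are the following. All theories are finitary and are interpreted in sets.

- We prove that there are exactly two combinations of ordinary algebraic theories, the sum and the tensor product (Theorem 21). In particular, commutation is the only nontrivial equational law between two operations that is inherited by terms on both sides (Corollary 23).
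- We prove that there are exactly two combinations of graded theories that commute with change of effects, the sum and Kura's tensor product (also Theorem 21).
- We classify all combinations over a fixed join-semilattice of grades, such as the sets of memory locations. They correspond to independence relations on grades (Theorem 27).

## 2 Preliminaries

### 2.1 Graded Algebraic Theories

A *grading* is a small strict monoidal category $\mathbf M$. We write its product by juxtaposition and its unit as $I$. The monoids $\mathbb N^r$ are regarded as discrete gradings, and $\mathbf 1$ is the trivial grading.

An *$\mathbf M$-graded theory* $T$ consists of the following data.

- Sets $T_m(n)$ of operations of grade $m$ and arity $n\ge1$, functorial in $m$. The action of a morphism of $\mathbf M$ is called a *coercion*.
- Variables $x_1,\dots,x_n\in T_I(n)$. We write $\mathrm{id}$ for $x_1\in T_I(1)$.
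- A substitution $T_m(n)\times T_{m'}(k)^n\to T_{mm'}(k)$ that is natural in $m,m'$, associative and unital.

Thus $T$ is the family of terms, modulo provable equality, of a presentation in the sense of [18]. We exclude nullary symbols and encode a constant as a unary operation $c$ with $c(x)=c(y)$. Remark 24 explains what happens otherwise.

These theories form a many-sorted variety $\mathbf{Th}_{\mathbf M}$. Hence $\mathbf{Th}_{\mathbf M}$ is locally presentable, its limits are computed pointwise, and a colimit is generated by the images of the objects of the diagram. We write $\mathbb 1_{\mathbf M}$ for the initial theory and $F_{n,m}$ for the free theory on one operation of arity $n$ and grade $m$.

A strict monoidal functor $G:\mathbf M\to\mathbf M'$ gives a restriction functor $G^*$, with $(G^*U)_m=U_{Gm}$. Its left adjoint $G_*$, called *change of effects*, applies $G$ to the grades in a presentation. A morphism $T\to U$ *over* $G$ is a morphism $T\to G^*U$.

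The objects of $\mathbf{Th}=\mathbf{Th}_{\mathbf 1}$ are *ordinary theories*, that is, abstract clones. Here we write $\mathbb 1$ for the initial theory, $F_n$ for $F_{n,I}$, and $W$ for $F_1$. Let $\mathrm{End}(A)$ be the theory of all operations on a set $A$, so that a $T$-structure on $A$ is a morphism $T\to\mathrm{End}(A)$. Every ordinary theory embeds in $\mathrm{End}(A)$, where $A$ is its free algebra on countably many generators. This set is infinite unless the theory is terminal.

### 2.2 Sums and Tensor Products

Let $K_i:\mathbf M_i\to\mathbf M_1\times\mathbf M_2$ be the two inclusions, and let $U$ be an $\mathbf M_1\times\mathbf M_2$-graded theory. We call an operation of $U$ a *left* operation if its grade has the form $(m_1,I)$, and a *right* operation if its grade has the form $(I,m_2)$. In an ordinary theory every operation is both.

A left operation $f$ and a right operation $g$ *commute* if
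$$f(\lambda i.\,g(\lambda j.\,x_{ij}))=g(\lambda j.\,f(\lambda i.\,x_{ij})).$$
The left operations that commute with $g$ form a subtheory of $K_1^*U$, and symmetrically for right operations.

For $T\in\mathbf{Th}_{\mathbf M_1}$ and $S\in\mathbf{Th}_{\mathbf M_2}$, the *sum* $T+S$ is the coproduct of $K_{1*}T$ and $K_{2*}S$. The *tensor product* $T\otimes S$ is the quotient of $T+S$ in which every operation of $T$ commutes with every operation of $S$.

### 2.3 Matrix Powers

We use a countable version of the matrix powers of universal algebra [21]. An $n$-ary operation of $U^\omega$ of grade $m$ is a family $(t_j)_{j\in\omega}$ of terms of $U$ of grade $m$ in the variables $x_{k,i}$, where $1\le k\le n$ and $i\in\omega$. Each $t_j$ involves finitely many variables. The variable $x_k$ of $U^\omega$ is $(x_{k,j})_j$, and substitution is componentwise. If $U$ acts on $A$, then $U^\omega$ acts on $A^\omega$.

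There is a morphism $\delta:U\to U^\omega$ given by $(\delta t)_j=t(x_{1,j},\dots,x_{n,j})$. Each permutation of $\omega$ acts as an automorphism of $U^\omega$, by permuting the components and renaming the variables accordingly.

A *rearrangement* is an operation of $U^\omega$ whose components are variables. It has the unit grade and commutes with every $\delta t$. For each $n$, fix a bijection $\langle-,-\rangle:\{1,\dots,n\}\times\omega\to\omega$ and define rearrangements
$$l_k(x)_j=x_{\langle k,j\rangle},\qquad p(x_1,\dots,x_n)_{\langle k,j\rangle}=x_{k,j}.$$
They satisfy the pairing equations $l_k(p(x_1,\dots,x_n))=x_k$ of Jónsson and Tarski [12]. For an $n$-ary operation $f$ of $U$, define a unary operation $\hat f$ of $U^\omega$ by
$$\hat f(x)=\delta f(l_1x,\dots,l_nx),\qquad\text{so that}\qquad \delta f=\hat f(p(x_1,\dots,x_n)).$$

**Lemma 1.**
1. The morphism $\delta$ is injective, and its image consists of the operations fixed by all permutations of $\omega$.
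2. A left operation $f$ commutes with a right operation $g$ if and only if $\hat f$ commutes with $\delta g$. The same holds with the sides exchanged.

*Proof.* (1) The component $(\delta t)_0$ is a renaming of $t$ along an injection, and this renaming can be undone. So $\delta$ is injective. Its image is clearly fixed.

Conversely, let $(t_j)_j$ be fixed. Write $t_0=t(x_{1,0},\dots,x_{n,0},\vec y)$, where the variables $\vec y$ have nonzero second index. Some permutation fixes $0$ and moves $\vec y$ to a disjoint list $\vec y\,'$. Hence $t(\dots,\vec y)=t(\dots,\vec y\,')$. Substituting $x_{1,0}$ for the variables $\vec y\,'$ shows that $t_0$ is a term in $x_{1,0},\dots,x_{n,0}$ alone. Transposing $0$ and $j$ shows that $t_j$ is the same term in $x_{1,j},\dots,x_{n,j}$.

(2) Each of $\hat f$ and $\delta f$ is built from the other and from rearrangements, which commute with $\delta g$. Now use the injectivity of $\delta$. ∎

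## 3 Combinations

We state the axioms and then translate them into a calculus of witnesses.

### 3.1 Axioms

**Definition 2 (combination).** A *combination* is a functor $\square:\mathbf{Th}\times\mathbf{Th}\to\mathbf{Th}$ with the following properties.

- **(C1)** There are natural isomorphisms $T\square\mathbb 1\cong T\cong\mathbb 1\square T$.
- **(C2)** The functors $T\square-$ and $-\square S$ preserve connected colimits.

A *graded combination* assigns a theory $T\square S\in\mathbf{Th}_{\mathbf M_1\times\mathbf M_2}$ to all gradings $\mathbf M_1,\mathbf M_2$ and all $T\in\mathbf{Th}_{\mathbf M_1}$, $S\in\mathbf{Th}_{\mathbf M_2}$. It sends morphisms over $G_1$ and $G_2$ functorially to a morphism over $G_1\times G_2$. It satisfies (C1), naturally in all such morphisms, and (C2) for each fixed pair of gradings. In addition:

- **(C3)** The induced morphism $(G_1\times G_2)_*(T\square S)\to G_{1*}T\,\square\,G_{2*}S$ is invertible.

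Axiom (C2) expresses modularity. Adding an operation to a theory is a pushout along $\mathbb 1_{\mathbf M}\to F_{n,m}$, and adding an equation is a coequalizer. So (C2) says that $T\square S$ can be computed step by step from any presentations of $T$ and $S$.

The axioms are symmetric in the two variables, so every statement below has a *mirror image*. They also give $T\square\mathbb 1_{\mathbf M_2}\cong K_{1*}T$, and hence a natural morphism $\iota:T+S\to T\square S$. We say that $\square$ *is the sum* if $\iota$ is invertible. We say that $\square$ *is the tensor product* if $\iota$ induces an isomorphism $T\otimes S\cong T\square S$.

**Lemma 3.** *The sum and the tensor product are combinations, and also graded combinations.*

*Proof.* We treat $\otimes$; the case of $+$ is simpler. Variables commute with everything, which gives (C1).

Given $\sigma:K_{2*}S\to U$, the extensions of $\sigma$ to $T\otimes S$ correspond to morphisms from $T$ to the subtheory of left operations that commute with the image of $S$. So $-\otimes S$ is a left adjoint into the category of theories under $K_{2*}S$. The forgetful functor from that category preserves connected colimits, which gives (C2).

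Commutation can be checked on generators, and the image of $T$ generates $G_*T$. Hence the two sides of (C3) have the same universal property. ∎

**Lemma 4.** *Consider two functors of two graded theories, both preserving connected colimits in each variable. A natural transformation between them is invertible if it is invertible whenever each argument is initial or of the form $F_{n,m}$.*

*Proof.* A free theory is a wide pushout of theories $F_{n,m}$ under the initial theory. Every theory is a coequalizer of morphisms between free theories. ∎

### 3.2 Witnesses

Fix an ordinary or graded combination $\square$.

**Definition 5 (witness).** Let $f\in U_{(m_1,I)}(n)$ and $g\in U_{(I,m_2)}(n')$. A *witness* for $(f,g)$ in $U$ is a morphism $F_{n,m_1}\square F_{n',m_2}\to U$ that sends the two generators to $f$ and $g$. We write $f\perp g$ if a witness exists.

A morphism $U\to U'$ sends witnesses to witnesses, and it does so injectively if it is injective. A witness in a product of theories is a tuple of witnesses.

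**Lemma 6.** *For each right operation $g$ of $U$ there are an $\mathbf M_1$-graded theory $Z_g$ and a morphism $q:Z_g\to K_1^*U$ such that the operations of $Z_g$ above $f$ are the witnesses for $(f,g)$. If $g$ is a variable, then $q$ has a section.*

*Proof.* Put $S=F_{n',m_2}$ and regard $-\square S$ as a functor from $\mathbf{Th}_{\mathbf M_1}$ to the theories under $K_{2*}S$. It preserves the initial object and connected colimits, so it preserves all colimits. Since its domain is locally presentable, it has a right adjoint [2].

Let $Z_g$ be the value of this adjoint at the morphism $K_{2*}S\to U$ that selects $g$. Morphisms $T\to Z_g$ then correspond to morphisms $T\square S\to U$ that send the generator of $S$ to $g$. Restriction to $T$ defines $q$ by the Yoneda lemma, and taking $T=F_{n,m_1}$ gives the first claim.

If $g$ is a variable, it determines a morphism $S\to\mathbb 1_{\mathbf M_2}$. The resulting natural morphism $T\square S\to K_{1*}T$ gives the section. ∎

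We write $Z^f$ for the mirror image of $Z_g$. Lemma 6 shows that the operations $f$ with $f\perp g$ include the variables and are closed under substitution.

**Lemma 7.** *Let $g$ be a right operation of $U$. If every unary rearrangement is witnessed against $\delta g$ in $U^\omega$, then $p\perp\delta g$.*

*Proof.* Define rearrangements $\rho(x)_{\langle k,j\rangle}=x_j$ and $d(x_1,\dots,x_n)_{\langle k,j\rangle}=x_{k,\langle k,j\rangle}$. Then $p=d(\rho x_1,\dots,\rho x_n)$, so it suffices to show $d\perp\delta g$.

There is a morphism $(U^\omega)^n\to U^\omega$ that lets the $k$-th factor act on the coordinates $\langle k,j\rangle$. It sends $(\delta g,\dots,\delta g)$ to $\delta g$, and it sends the tuple of variables $(x_1,\dots,x_n)$ to $d$. These two tuples have a witness in the product, because $x_k\perp\delta g$ for every $k$. ∎

### 3.3 Examples

**Example 8.** Two familiar rules are not combinations.

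1. Make every operation of $T$ distribute over every operation of $S$. This violates (C1): distributing the variable $x_1$ over $g$ in its second argument gives $x=g(x,\dots,x)$.
2. Make only the unary operations of $T$ and $S$ commute. This is a functor satisfying (C1). It differs from the sum on $(W,W)$. It differs from the tensor product on $(F_2,F_2)$, as meet and join in a lattice show. By Theorem 21 it violates (C2).

## 4 Unary Operations

This section proves that a pair of operations has at most one witness when one of them is unary, and it determines which unary pairs have a witness. The ordinary and the graded cases need different arguments.

### 4.1 Ordinary Theories

Let $\square$ be an ordinary combination. Put $Q=W\square W$, and let $u,v\in Q$ be the images of the two generators. We begin by excluding auxiliary operations that are unrelated to $u$ and $v$.

**Lemma 9.** *Let $P\in\mathbf{Th}$. Suppose that the sets $\mathrm{Hom}(P,V)$ carry a commutative binary operation $*$ with a unit $e$, both natural in $V$. Then $P\cong\mathbb 1$.*

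*Proof.* The unit gives a morphism $P\to\mathbb 1$, so each set $Y$ embeds in the free $P$-algebra $PY$. By the Yoneda lemma, $*$ is induced by a morphism $P\to P+P$. Hence, for two $P$-structures $h_1,h_2$ on a set, each operation of $h_1*h_2$ is a fixed term in the operations of $h_1$ and $h_2$. In particular, a map that is a homomorphism both $h_1\to h_1'$ and $h_2\to h_2'$ is a homomorphism $h_1*h_2\to h_1'*h_2'$.

We use the layered description of free algebras for a coproduct [1]. Put $\bar PY=PY\setminus Y$. If $\emptyset\ne Y\subseteq Y'$, a retraction $Y'\to Y$ shows that $PY\subseteq PY'$ and $\bar PY\subseteq\bar PY'$. Let $X=\{x_1,\dots,x_n\}$, and define an increasing chain
$$Y_0=\emptyset,\qquad Y_{j+1}=\bar P(X\sqcup Y_j).$$
Its union $Y$ satisfies $Y=\bar P(X\sqcup Y)$, since $P$ is finitary.

Let $A=X\sqcup Y^1\sqcup Y^2$, where $Y^1$ and $Y^2$ are copies of $Y$. Identifying $Y^1$ with $\bar P(X\sqcup Y^2)$ makes $A$ the free $P$-algebra on $X\sqcup Y^2$. Call this structure $h_1$, and define $h_2$ symmetrically.

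The involution of $A$ that fixes $X$ and exchanges $Y^1$ with $Y^2$ also exchanges $h_1$ with $h_2$. It is therefore an automorphism of $h_1*h_2=h_2*h_1$. Its set of fixed points is $X$, so $X$ is a subalgebra of $(A,h_1*h_2)$.

Let $h$ be the free structure on $PX$. Define $\varphi:A\to PX$ by recursion on $j$, starting from the identity on $X$. An element of $Y^1_{j+1}$ is a term in elements of $X\sqcup Y^2_j$, and we evaluate it at their images using $h$. An element of $Y^2_{j+1}$ is evaluated in the same way using $e$. Then $\varphi$ is a homomorphism $h_1\to h$ and $h_2\to e$, and hence $h_1*h_2\to h*e=h$.

So $X=\varphi(X)$ is a subalgebra of $PX$. This means that every $n$-ary operation of $P$ is a variable. ∎

**Lemma 10.** *The pair $(\mathrm{id},\mathrm{id})$ has exactly one witness in every theory.*

*Proof.* Its witnesses in $V$ form the set $\mathrm{Hom}(P,V)$, where $P$ is the quotient of $Q$ by $u=v=\mathrm{id}$. Composition of unary operations in $Z_{\mathrm{id}}$ and in $Z^{\mathrm{id}}$ gives two natural binary operations on this set. Both have the unit $Q\to\mathbb 1\square\mathbb 1\cong\mathbb 1\to V$.

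Let $W_2$ be free on two unary operations, and let $\Delta:W\to W_2$ select their composite. By (C2), any $2\times2$ array of witnesses defines a morphism $W_2\square W_2\to V$. We can restrict it along $\Delta\square\Delta$ by composing first the rows or first the columns. Hence the two binary operations satisfy the interchange law. They are commutative by the Eckmann–Hilton argument [6], and Lemma 9 gives $P\cong\mathbb 1$. ∎

**Lemma 11.** *If $x_i$ is a variable, then $(x_i,g)$ has exactly one witness for every $g$.*

*Proof.* Existence is part of Lemma 6. For uniqueness we may work in $\mathrm{End}(A)$ with $A$ infinite. We first prove the following claim.

> Let $q:Z\to\mathrm{End}(A)$ be a morphism with a section. If $\mathrm{id}$ is the only unary operation of $Z$ above $\mathrm{id}$, then $q$ is injective.

Let $h,h'$ be $n$-ary operations with $qh=qh'$. Choose an abelian group structure on $A$, and a bijection $\pi:A^n\to A$ with inverse $(\pi_1,\dots,\pi_n)$. Lift all these operations to $Z$ by the section, which preserves the equations between them. The unary operation
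$$z+h(\pi_1z,\dots,\pi_nz)-h'(\pi_1z,\dots,\pi_nz)$$
lies above $\mathrm{id}$, so it equals $z$. The group laws give $h(\pi_1z,\dots,\pi_nz)=h'(\pi_1z,\dots,\pi_nz)$. Substituting $\pi(x_1,\dots,x_n)$ for $z$ gives $h=h'$, as claimed.

By Lemmas 6 and 10, the claim applies to $Z_{\mathrm{id}}$. In particular, $(x_i,\mathrm{id})$ has only one witness. Hence the claim applies to $Z^{x_i}$ as well. ∎

**Lemma 12.** *There is a morphism $Q\to W\otimes W$ that preserves $u$ and $v$. Hence any two commuting unary operations have a witness.*

*Proof.* The morphisms $Q\to W\square\mathbb 1$ and $Q\to\mathbb 1\square W$ become equal in $\mathbb 1\square\mathbb 1$. They induce a morphism into the pullback $W\times_{\mathbb 1}W$. The operations of this pullback are the pairs $(u^ax_i,v^bx_i)$, so it is $W\otimes W$. ∎

**Lemma 13.** *If $g$ is unary, then $(f,g)$ has at most one witness for every $f$.*

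*Proof.* We may work in $U=\mathrm{End}(A)$. For $a,b\in A$, let $|a,b|$ be the least $j\ge0$ with $g^ja=g^jb$, or $\infty$ if there is none. Define
$$\mu(a,b,c)=\begin{cases}c&\text{if }|a,b|<|b,c|,\\ a&\text{otherwise.}\end{cases}$$
Then $\mu(a,b,b)=a=\mu(b,b,a)$, so $\mu$ is a Mal'cev operation.

Applying $g$ lowers each positive finite distance by one and preserves the distances $0$ and $\infty$. This changes the comparison in the definition of $\mu$ only if $|a,b|=0$ and $|b,c|=1$, and then $ga=gb=gc$. Hence $\mu$ commutes with $g$.

In $U^\omega$, the operation $\hat\mu$ and all unary rearrangements commute with $\delta g$. By Lemma 12 they are witnessed against $\delta g$. By Lemma 7 so is $p$, and therefore so is $\delta\mu=\hat\mu(p(x_1,x_2,x_3))$. Choose an operation $\nu$ of $Z_{\delta g}$ above $\delta\mu$.

By Lemma 11, an operation of $Z_{\delta g}$ that lies above a variable equals that variable. So $\nu(x,y,y)=x$. If $h$ and $h'$ lie above the same operation, then also $\nu(h(\vec x),h'(\vec x),y)=y$. Substituting $h'(\vec x)$ for $y$ gives
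$$h'=\nu(h,h',h')=h.$$
Thus witnesses against $\delta g$ are unique. Since $\delta$ is injective, so are witnesses against $g$. ∎

**Lemma 14.** *The theory $Q$ is generated by $u$ and $v$.*

*Proof.* By Lemma 13, a morphism out of $Q$ is determined by its values on $u$ and $v$. In particular, a permutation of a $Q$-algebra that commutes with $u$ and $v$ is an automorphism.

We first show that each operation $t$ of $Q$ depends on only one variable. Assume without loss of generality that $Q\to\mathbb 1\square\mathbb 1\cong\mathbb 1$ sends $t$ to $x_1$. Let $B$ be any $Q$-algebra, and let $Q$ act on $\{0,1\}$ through $\mathbb 1$. Consider the permutation of $B\times B\times\{0,1\}$ that exchanges the first two coordinates exactly when the third is $1$. It commutes with $u$ and $v$, so it is an automorphism.

Apply $t$ to the elements $(b_1,b_1,0),(b_2,b_1,1),\dots,(b_n,b_1,1)$. The result has third coordinate $0$, so the automorphism fixes it. Comparing first coordinates before and after applying the automorphism to the arguments, we get
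$$t(b_1,\dots,b_n)=t(b_1,\dots,b_1).$$

So $Q$ is the theory of actions of the monoid $D=Q(1)$. A monoid homomorphism out of $D$ is determined by its values on $u$ and $v$. By Lemma 12 there is also a homomorphism $\deg:D\to\mathbb N$ with $\deg u=\deg v=1$.

Let $D_0$ be the submonoid of elements of degree zero. There are two homomorphisms $D\to D_0\sqcup\{0\}$ that send all elements of positive degree to an adjoined zero. One is the identity on $D_0$, and the other sends $D_0$ to $1$. They agree on $u$ and $v$, so $D_0=\{1\}$.

Suppose that some element is not a word in $u$ and $v$, and choose such an element $z$ of least degree. Then $z\neq1$, and $z$ is not a product of two elements different from $1$. Consider the monoid $\{1,\xi,0\}$ with $\xi^2=0$. There are two homomorphisms from $D$ to this monoid that send $D\setminus\{1,z\}$ to $0$: one sends $z$ to $\xi$, and the other sends $z$ to $0$. They agree on $u$ and $v$, which is a contradiction. ∎

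### 4.2 Graded Theories

Now let $\square$ be a graded combination. Put $\tilde F_n=F_{n,1}\in\mathbf{Th}_{\mathbb N}$, with generator $f$, and $\tilde W=\tilde F_1$, with generator $v$. Every $F_{n,m}$ is obtained from $\tilde F_n$ by the change of effects $1\mapsto m$. So by (C3) it suffices to study the $\mathbb N^2$-graded theory
$$Q_n=\tilde F_n\square\tilde W.$$

We use the following consequence of (C2) and (C3), together with its mirror image. If $T$ is freely generated by operations of arities $n_1,\dots,n_r$, then $T\square S$ is obtained by gluing regraded *copies* of the theories $\tilde F_{n_i}\square S$ along $S$. For discrete gradings, each operation of $T\square S$ is therefore a term whose nodes are labelled by operations of these copies.

**Lemma 15.** *Every operation of $Q_n$ of grade $(0,b)$ has the form $v^b(x_i)$.*

*Proof.* Let $\varepsilon_j:Q_n\to\mathbb 1\square\tilde W\cong\tilde W$ be induced by $f\mapsto x_j$. We first show that, for $n=2$, the morphisms $\varepsilon_1$ and $\varepsilon_2$ agree on each operation $t$ of grade $(0,b)$.

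We have $\varepsilon_j(t)=v^b(x_i)$ for some $i$, and $i$ can be read off after applying $\tilde W\to\mathbb 1$. By functoriality we may apply this last morphism first. It sends $t$ to an operation of grade $0$ in $\tilde F_2\square\mathbb 1\cong\tilde F_2$, which is a variable. So $i$ does not depend on $j$.

Now let $n$ be arbitrary. Let $T$ be the free $\mathbb N^2$-graded theory on a binary operation $s$ of grade $(1,0)$ and two $n$-ary operations $f_1,f_2$ of grade $(0,1)$. Let $T'$ be the free $\mathbb N$-graded theory on $f_1,f_2$ of grade $1$. Define morphisms

- $\gamma:\tilde F_n\to T$ over $1\mapsto(1,1)$, by $f\mapsto s(f_1(\vec x),f_2(\vec x))$;
- $\theta_j:T\to T'$ over the second projection, by $s\mapsto x_j$ and $f_i\mapsto f_i$.

The composite $\theta_j\gamma$ is the $j$-th coproduct inclusion.

Let $t\in Q_n$ have grade $(0,b)$, and write $(\gamma\square\tilde W)(t)$ as a term in the three copies. Its grade has zero $T$-component, so the same is true of every label. The morphisms $\theta_1\square\tilde W$ and $\theta_2\square\tilde W$ agree on the labels from the copy for $s$, by the case $n=2$. They clearly agree on the other labels. Hence $t$ has the same image under the two inclusions into $T'\square\tilde W$, which is the pushout of two copies of $Q_n$ along $\tilde W$.

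Let $Q^\flat$ be the theory that agrees with $Q_n$ in the grades $(0,b)$ and has exactly one operation of each arity in every other grade. There are two morphisms $Q_n\to Q^\flat$, given in the grades $(0,b)$ by the identity and by $\varepsilon_1$ followed by the inclusion of $\tilde W$. They agree on $\tilde W$, so they factor jointly through the pushout. Therefore $t=\varepsilon_1(t)$, which has the required form. ∎

**Lemma 16.** *The theory $Q_n$ is generated by $f$ and $v$.*

*Proof.* Let $t\in Q_n$ have grade $(a,b)$, and choose $r>an^a$. Let $\tilde W_r$ be the free $\mathbb N^r$-graded theory on unary operations $v_1,\dots,v_r$ whose grades are the unit vectors. Define morphisms

- $\Delta:\tilde W\to\tilde W_r$, by $v\mapsto v_1\cdots v_r$;
- $\theta_j:\tilde W_r\to\tilde W$, by $v_j\mapsto v$ and $v_i\mapsto\mathrm{id}$ for $i\ne j$.

Each $\theta_j\Delta$ is the identity. Write $(\tilde F_n\square\Delta)(t)$ as a term $\tau$ in the $r$ copies of $Q_n$.

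Let $\varepsilon:Q_n\to\tilde F_n$ be induced by $v\mapsto\mathrm{id}$. If a label $h$ has grade $(a',b')$ in $Q_n$, then $\varepsilon(h)$ is a complete $n$-ary tree of depth $a'$. At most $n^{a'}$ variables occur in it. Call a node with such a label *heavy* if $a'>0$. Call the root of $\tau$ *live*, and call a child of a live node with label $h$ *live* if the corresponding variable occurs in $\varepsilon(h)$.

A term whose grade has first component $a$ has at most $an^a$ live heavy nodes. This follows by induction on the term. A root that is not heavy has just one live child, and a heavy root gives the bound
$$1+n^{a'}(a-a')n^{a-a'}\le an^a.$$
Hence there is a $j$ such that no live heavy node of $\tau$ comes from the $j$-th copy.

Now apply $\tilde F_n\square\theta_j$ to $\tau$. The result is $t$. A label $h$ from a copy other than the $j$-th becomes $\varepsilon(h)$, which is a term in $f$. A live label from the $j$-th copy is not heavy, so it has the form $v^{b'}(x_i)$ by Lemma 15. In both cases the image of a live node involves only its live children. By induction, $t$ is a term in $f$ and $v$. ∎

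### 4.3 A Dichotomy

From now on $\square$ is an ordinary or a graded combination. In the graded case, read $\tilde W$ for $W$ in the next lemma.

**Lemma 17.** *The theory $W\square W$ is $W+W$ or $W\otimes W$.*

*Proof.* By Lemma 14 or 16, every operation of $W\square W$ is $w(x_i)$ for a word $w$ in $u$ and $v$. The morphism to $\mathbb 1$ shows that the operation determines $i$. So $W\square W$ is presented by a congruence $\approx$ on words. This congruence preserves the number of occurrences of each letter, by Lemma 12 or by the grading.

Suppose that $w\approx w'$ with $w\ne w'$. Replace the first argument of $\square$ by the free theory on unary operations $u_1,u_2$, graded by $\mathbb N^2$ in the graded case. By the axioms, the resulting theory is presented by $u_1,u_2,v$ and two copies $\approx_1,\approx_2$ of $\approx$. Two words are equal in it exactly when they are related by the monoid congruence that $\approx_1$ and $\approx_2$ generate.

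Applying the morphism $u\mapsto u_1u_2$, we see that the distinct words $w(u_1u_2,v)$ and $w'(u_1u_2,v)$ are so related. Hence, for some $i$, the first word has a factor in the letters $u_i,v$ that is $\approx_i$-equivalent to a different word. Since $u_1$ and $u_2$ alternate, this factor contains $u_i$ at most once.

We have found a nontrivial relation with at most one $u$. Apply the mirror argument, with $v\mapsto v_1v_2$, to this relation. We obtain a nontrivial relation with at most one $u$ and at most one $v$. It can only be $uv\approx vu$. Then any two words with the same letter counts are equivalent, so the theory is $W\otimes W$. ∎

In the first case of Lemma 17, call every pair $(f,g)$ of a left and a right operation *admissible*. In the second case, call $(f,g)$ *admissible* if $f$ and $g$ commute. Lemmas 13, 16 and 17, their mirror images, and (C3) give the following summary.

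**Corollary 18.** *Let $f$ be a left operation and $g$ a right operation of any theory.*
1. *If $f$ or $g$ is unary, then $(f,g)$ has at most one witness.*
2. *If both are unary, then $f\perp g$ if and only if $(f,g)$ is admissible.* ∎

## 5 Classification

We extend Corollary 18 to all arities and then derive the consequences.

### 5.1 Reduction to Unary Operations

The first lemma extends Lemma 11 to graded combinations.

**Lemma 19.** *If $x_i$ is a variable, then $(x_i,g)$ has exactly one witness for every right operation $g$.*

*Proof.* Form $Z^{x_i}$ for $U^\omega$. The section of Lemma 6 lifts $p$ and the $l_k$ to it, preserving the pairing equations. Let $h$ be a witness for $(x_i,\delta g)$, and put $H(x)=h(l_1x,\dots,l_{n'}x)$, where $n'$ is the arity of $g$. Then $H$ is a witness for $(x_i,\hat g)$, and it is unique by Corollary 18(1). Since $h=H(p(\vec x))$, the witness $h$ is unique too. The claim follows because $\delta$ is injective. ∎

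**Lemma 20.** *Let $g$ be a right operation of $U$ such that every unary rearrangement is witnessed against $\delta g$. Then, for every left operation $f$, the pair $(f,g)$ has at most one witness, and*
$$f\perp g\ \text{ in }U\iff\hat f\perp\delta g\ \text{ in }U^\omega.$$

*Proof.* By the hypothesis and Lemma 7, we can choose operations of $Z_{\delta g}$ above $p$ and the $l_k$. We denote them by the same letters. They satisfy the pairing equations by Lemma 19.

A witness $h$ for $(\delta f,\delta g)$ gives a witness $H(x)=h(l_1x,\dots,l_nx)$ for $(\hat f,\delta g)$, and $h=H(p(\vec x))$. Conversely, any witness $H$ for $(\hat f,\delta g)$ gives the witness $H(p(\vec x))$ for $(\delta f,\delta g)$. By Corollary 18(1), the pair $(\delta f,\delta g)$ therefore has at most one witness, and it has one exactly when $\hat f\perp\delta g$.

Composition with $\delta$ sends witnesses for $(f,g)$ injectively to witnesses for $(\delta f,\delta g)$. Conversely, let $h$ be a witness for $(\delta f,\delta g)$. Permutations of $\omega$ fix $\delta f$ and $\delta g$, so by uniqueness they fix $h$. By Lemma 1(1), $h$ factors through $\delta$, which gives a witness for $(f,g)$. ∎

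**Theorem 21.** *Every combination of ordinary theories is either the sum or the tensor product. Every graded combination is either the sum or the tensor product.*

*Proof.* We show that every pair $(f,g)$ has at most one witness, and that it has one exactly when it is admissible.

First let $f$ be unary. Unary rearrangements commute with $\delta f$, so they are witnessed against it by Corollary 18(2). The mirror image of Lemma 20, Corollary 18(2) and Lemma 1(2) now give
$$f\perp g\iff\delta f\perp\hat g\iff(\delta f,\hat g)\text{ is admissible}\iff(f,g)\text{ is admissible}.$$
This holds in every theory.

Now let $f$ be arbitrary, and apply the previous paragraph in $U^\omega$. It shows that unary rearrangements are witnessed against $\delta g$. It also shows that $\hat f\perp\delta g$ exactly when $(\hat f,\delta g)$ is admissible. Lemmas 20 and 1(2) give the claim.

By the Yoneda lemma, $F_{n,m_1}\square F_{n',m_2}$ is the sum for all arities and grades in the first case of Lemma 17. In the second case it is always the tensor product.

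In the second case, the images in $T\square S$ of any operation of $T$ and any operation of $S$ commute, because they come from some $F_{n,m_1}\square F_{n',m_2}$. So $\iota$ induces a natural morphism $T\otimes S\to T\square S$. In both cases, the comparison morphism is invertible by Lemmas 3 and 4. ∎

### 5.2 Consequences

**Corollary 22.** *Up to isomorphism, $\mathbf{Th}$ has exactly two monoidal structures with unit $\mathbb 1$ whose product preserves connected colimits in each variable. Both are symmetric.*

*Proof.* The products are $+$ and $\otimes$, which are symmetric monoidal [10] and differ on $(W,W)$. The associator is determined, because it is compatible with the three factors and they generate the product. ∎

The next consequence can be stated without categories. Recall that a *clone* on a set is a family of operations that contains the projections and is closed under substitution.

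**Corollary 23.** *For all $n,n'\ge1$, let $E_{n,n'}$ be a set of equations between terms in an $n$-ary symbol $f$ and an $n'$-ary symbol $g$. Suppose that, on every set, the operations $f$ satisfying these equations with a given $g$ form a clone, and likewise with $f$ and $g$ exchanged. Then either all the equations hold for all $f$ and $g$, or every $E_{n,n'}$ is equivalent to the commutation of $f$ and $g$.*

*Proof.* The two closure properties hold in every theory, since every theory embeds in some $\mathrm{End}(A)$. Let $T\square S$ be the quotient of $T+S$ by the given equations, for all operations $f$ of $T$ and $g$ of $S$. The proof of Lemma 3 shows that $\square$ is a combination. By the closure properties, $F_n\square F_{n'}$ is presented by $E_{n,n'}$ alone. Apply Theorem 21. ∎

**Remark 24 (nullary operations).** Let $\square$ be a functor on all Lawvere theories that satisfies (C1) and (C2). For $n,n'\ge1$, the theory $F_n\square F_{n'}$ maps to $\mathbb 1$, so it has no nullary operation. Theories without nullary operations are closed under colimits. Hence $\square$ restricts to $\mathbf{Th}$, where it is the sum or the tensor product.

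Write $T^+$ for the part of $T$ in positive arities. Suppose that $\square$ treats a constant like a constant function, in the sense that $T^+\square S^+\to T\square S$ is bijective in positive arities. Then $\square$ is the sum or the tensor product on all Lawvere theories. Indeed, a theory is determined by its positive part and by whether it has a nullary operation, and $T\square S$ has one exactly when $T$ or $S$ does.

Some such condition is needed. The rule "take $T+S$, and make all operations of $S$ idempotent if $T$ has a nullary operation" satisfies (C1) and (C2).

Kura passes to $\mathbf M_1\times\mathbf M_2$ so that the two sides of a commutation equation have the same grade. One might hope that auxiliary operations would instead allow a tensor product $\mathbf{Th}_{\mathbf M}\times\mathbf{Th}_{\mathbf M}\to\mathbf{Th}_{\mathbf M}$ for every $\mathbf M$. If it commuted with change of effects and extended the ordinary tensor product, its value on $(F_{1,a},F_{1,b})$ would contradict the next proposition.

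**Proposition 25.** *Let $\mathbf M$ be the free monoid on $a,b$, and let $G:\mathbf M\to\mathbf 1$. There is no $\mathbf M$-graded theory $Q$ with unary operations $u,v$ of grades $a,b$ such that $G_*Q$ is $W\otimes W$ with generators $u,v$.*

*Proof.* The morphism $W\otimes W\to\mathbb 1$ would give a morphism $Q\to G^*\mathbb 1$. There is also a morphism $G^*\mathbb 1\to G^*(W+W)$ that sends $x_i$ in grade $w$ to $w(u,v)(x_i)$. The transpose of their composite is a morphism $W\otimes W\to W+W$ that preserves $u$ and $v$. But $u$ and $v$ do not commute in $W+W$. ∎

## 6 Combining Effects over a Semilattice

A particular effect system has a fixed grading, and its combination need not satisfy (C3). We now classify the possibilities when the grading is a join-semilattice $L$ with a least element.

In this case each $T_m$ is an ordinary theory, because $m\vee m=m$. Substitution between different grades is computed by first coercing to their join. Hence $\mathbf{Th}_L$ is the functor category $[L,\mathbf{Th}]$, and its colimits are pointwise.

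For $A\in\mathbf{Th}$, let $A^{\uparrow m}$ be $A$ in the grades above or equal to $m$, and $\mathbb 1$ in all other grades. The functor $A\mapsto A^{\uparrow m}$ is left adjoint to evaluation at $m$, and $F_{n,m}=F_n^{\uparrow m}$.

**Definition 26.** An *independence relation* is a set $R$ of triples $(m_1,m_2,m)$ with $m_1\vee m_2\le m$ that is downward closed in $m_1$ and $m_2$ and upward closed in $m$.

For $T,S\in\mathbf{Th}_L$, let $T\square_RS$ be the quotient of their coproduct by the following equations. For each $(m_1,m_2,m)\in R$, every operation of $T_{m_1}$ commutes with every operation of $S_{m_2}$ after both are coerced to $m$.

**Theorem 27.** *The assignment $R\mapsto\square_R$ is a bijection from independence relations to isomorphism classes of functors $\mathbf{Th}_L\times\mathbf{Th}_L\to\mathbf{Th}_L$ that have unit $\mathbb 1_L$ and preserve connected colimits in each variable.*

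*Proof.* Given $S\to U$, consider the operations of $U$ that satisfy the required commutations with the image of $S$. They form a subtheory, since downward closure of $R$ gives closure under coercions. As in Lemma 3, it follows that $\square_R$ has the stated properties.

The closure properties of $R$ also determine $(A^{\uparrow m_1}\square_RA'^{\uparrow m_2})_m$. It is $A\otimes A'$ if $(m_1,m_2,m)\in R$. Otherwise it is
$$B_0(A,A')=(A^{\uparrow m_1})_m+(A'^{\uparrow m_2})_m.$$
Taking $A=A'=W$ shows that $\square_R$ determines $R$.

Conversely, let $\square$ have the stated properties. Fix $m_1,m_2,m$, and put
$$B(A,A')=(A^{\uparrow m_1}\square A'^{\uparrow m_2})_m.$$
This functor preserves connected colimits in each variable, and the unit laws give a natural morphism $\beta:B_0\to B$.

Suppose first that $m_1\vee m_2\le m$. Then $B$ is a combination, so it is the sum or the tensor product by Theorem 21. Let $R$ consist of the triples for which it is the tensor product. Coercions show that $R$ is upward closed in $m$. The morphisms $W^{\uparrow m_i}\to W^{\uparrow m_i'}$ for $m_i'\le m_i$ show that it is downward closed in $m_1$ and $m_2$.

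Suppose next that $m_1\vee m_2\not\le m$. Let $C$ be the coproduct of the arguments that are missing from $B_0$: we include $A$ if $m_1\not\le m$, and $A'$ if $m_2\not\le m$. Then $B+C$ is a combination, and its canonical morphism from $A+A'$ is $\beta+C$.

For $A=A'=W$, sending the missing arguments to $\mathbb 1$ gives a retraction of $\beta$. So $\beta+C$ is injective there, and $B+C$ is not the tensor product. By Theorem 21, $\beta+C$ is invertible for all $A$ and $A'$. If $A=F_n$ and $A'=F_{n'}$, then $\mathrm{Hom}(C,V)$ is nonempty for every $V$. Applying $\mathrm{Hom}(-,V)$ then shows that $\beta$ itself is invertible.

We have shown that $\square$ and $\square_R$ agree on all pairs $(F_{n,m_1},F_{n',m_2})$, compatibly with the generators. In particular, the equations defining $T\square_RS$ hold in $T\square S$. The induced natural morphism $T\square_RS\to T\square S$ is invertible by Lemma 4. ∎

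**Example 28.** Let $L$ be the lattice of sets of memory locations. The empty relation gives the sum, and the largest relation makes all operations of $T$ commute with all operations of $S$. The relation
$$R=\{(m_1,m_2,m)\mid m_1\cap m_2=\emptyset,\ m_1\cup m_2\subseteq m\}$$
makes two operations commute when they access disjoint sets of locations. This rule uses the meaning of the grades, which is why it does not appear in Theorem 21.

## 7 Related Work

*Combining effects.* The closest work on effects is that of Hyland, Plotkin and Power [10] for ordinary theories and of Kura [18] for graded theories. Both construct sums and tensor products, and neither proves that these are the only possibilities. To our knowledge, no such classification was previously known, even for ordinary theories.

Garner and López Franco [9] derive commuting tensor products and centralizers from a chosen duoidal structure. Our theories $Z_g$ play the role of centralizers, but no notion of commutation is given in advance. Distributive combinations are considered in [11], and Example 8 shows why they fall outside our axioms. The existence of tensors of unranked monads is a separate question [4]. Families of theories indexed by sets of effects are used by Kammar and Plotkin [13].

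*Uniqueness of monoidal structures.* Foltz, Lair and Kelly [7] proved that the category of small categories has exactly two biclosed monoidal structures. Kapulkin and Kershaw [15] proved an analogous result for graphs. We take from [7] the idea of studying the product of two generators through its two compatible comultiplications. That idea builds on Freyd's correspondence between adjoints and coalgebra objects [8].

The arguments for categories and graphs start by determining the objects or vertices of that product. A single-sorted theory offers no such starting point, and its operations may depend on several variables at once. This is why Section 4 proceeds through uniqueness of witnesses instead.

*Tools from universal algebra.* Lemma 9 is in the spirit of the descriptions of comonoids in groups and monoids [14, 3], and the algebra used in its proof comes from [1]. Matrix powers [21] and pairing operations [12] are classical. Mal'cev operations that preserve a binary relation are studied in [5]. Lemma 13 needs only the graph of a function, for which we gave an explicit formula.

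## 8 Conclusions and Future Work

We proved that a unit law and preservation of connected colimits leave exactly two ways of combining algebraic theories. The same holds for graded theories under compatibility with change of effects. Over a fixed semilattice of grades, the only further freedom is the choice of which grades commute.

We have not treated enriched or infinitary theories. For ordered theories, commutation can be weakened to an inequality, so the list will be longer. It would also be interesting to extend Theorem 27 to other fixed gradings, and Theorem 21 to flexibly graded presentations [17].
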